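# Tensor products of Dynkin quivers and 2-representation-finite algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herschend and Iyama showed that two Dynkin quivers with the same even Coxeter number, suitably oriented, have a 2-representation-finite tensor product. In this paper, we determine the pairs of Dynkin quivers whose tensor product is derived equivalent to a 2-representation-finite algebra, except for five pairs, which we leave undecided. The answer contains an infinite family of pairs of type $(D,D)$ with different Coxeter numbers. We construct it by gluing two Grassmannian cluster categories. Our main tool for excluding pairs is a vanishing theorem for Hochschild homology with coefficients in powers of the Serre functor.

## 1. Introduction

A finite-dimensional algebra is *2-representation-finite* if it has global dimension at most 2 and admits a cluster-tilting module. Such algebras were introduced by Iyama–Oppermann [IO1]. In Iyama's higher Auslander–Reiten theory [Iy], they take the place of the path algebras of Dynkin quivers. Herschend–Iyama [HI2] proved that they are precisely the truncations of the self-injective Jacobian algebras, but no analogue of Gabriel's classification is known. The self-injective algebras in question are understood for cluster categories of quivers, by Ringel [Ri], and of weighted projective lines, by Jasso [J2]. Pasquali [Pa] obtained many more from symmetric Postnikov diagrams, whose existence was determined in [PTZ] and [CGHW].

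A natural test case for the classification problem is provided by the algebras $\mathbb CQ\otimes\mathbb CQ'$, where $Q$ and $Q'$ are Dynkin quivers. Their derived categories depend only on the underlying diagrams $\Delta$ and $\Delta'$. Let us call the unordered pair $(\Delta,\Delta')$ *admissible* if $\mathbb CQ\otimes\mathbb CQ'$ is derived equivalent to a 2-representation-finite algebra. By [HI1] and [HI2, section 5], this holds if $\Delta$ and $\Delta'$ have the same even Coxeter number, and for the pairs $(D_r,A_1)$. For two diagrams of type $A$, one expects the answer to be governed by symmetric Postnikov diagrams. As far as we know, the question has remained open for the other pairs.

In this paper, we answer it for all but five pairs. With the convention $D_3=A_3$, our main result, Theorem 6.2.1, states that the following pairs are admissible:

- a) the pairs with equal Coxeter numbers and the pairs $(D_r,A_1)$;
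- b) the pairs $(A_{k-1},A_{l-1})$ such that $k\equiv 0,\pm1$ modulo $(k+l)/\gcd(k,l)$;
- c) the pairs $(D_{k+1},D_{l+1})$, where $k,l\ge2$, such that $k\equiv0,\pm1$ modulo $(k+l)/\gcd(2k,k+l)$.

It also states that no other pair is admissible, with the possible exception of
$$(D_5,A_{15}),\quad(E_6,A_5),\quad(E_6,A_{23}),\quad(E_7,D_4),\quad(E_7,D_{28}).\tag{1}$$
We have not been able to decide these five pairs.

The family c) appears to be new. It contains the pairs $(D_{k+1},D_{mk+1})$ for $m=2,3,5$ and all $k\geq 2$. It also shows that $(D_r,A_3)$ is admissible precisely for $r=3,5,7,11$.

Our constructions rely on Proposition 3.1.1, which extracts a 2-representation-finite algebra from a cluster-tilting subcategory endowed with a *height function*. This is a variant of the correspondence between cuts and slices in [HI2]. In section 4, we apply it to Jensen–King–Su's category [JKS] of Cohen–Macaulay modules over the curve $x^k=y^l$. There we also show that the congruence in b) is necessary. This requires an argument valid for all rigid modules, and not only for those coming from Postnikov diagrams.

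In section 5, we relate the pair $(D_{k+1},D_{l+1})$ to the curve $(x^k-y^l)(x^k+y^l)=0$ and treat its two halves separately. The idea of cutting a curve into branches in order to study its cluster-tilting objects is due to Burban–Iyama–Keller–Reiten [BIKR], cf. also Iyama–Wemyss [IW].

For the remaining pairs, we use the obstructions of Theorem 3.2.1. The most effective one comes from averaging a height function. This yields a tilting object for which all "positive fractional powers" of the functor $\Sigma^2\mathbb S^{-1}$ are connective, so that their Hochschild homology vanishes in negative degrees. Roots of this functor also play a central role in Hanihara's work [Ha]. In section 6, we show that the vanishing fails for most pairs by computing traces of Coxeter transformations.

## 2. Preliminaries

### 2.1. Notations and terminology

The ground field is $\mathbb C$ and $D$ denotes the duality over $\mathbb C$. Subcategories are full and closed under finite sums and direct summands. We write $|X|$ for the number of isomorphism classes of indecomposable summands of an object $X$. We denote suspension functors by $\Sigma$ and Serre functors by $\mathbb S$, and we put $\mathbb S_2=\Sigma^{-2}\mathbb S$.

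Let $Q$ be a Dynkin quiver with diagram $\Delta$ and Coxeter number $h$. The functor $\tau=\Sigma^{-1}\mathbb S$ of $\mathcal D^b(\mathbb CQ)$ is given by a complex of bimodules, and we have $\tau^{-h}\cong\Sigma^2$, cf. [MY]. It induces the Coxeter transformation $\Phi$ of the Grothendieck group. The eigenvalues of $\Phi$ are the numbers $e^{2\pi im/h}$, where $m$ runs through the exponents of $\Delta$. We use primes for the data attached to a second diagram $\Delta'$, and we put
$$\mathcal D(\Delta,\Delta')=\mathcal D^b(\mathbb CQ\otimes\mathbb CQ').$$
In this category, we have $\mathbb S_2=\tau\otimes\tau$.

### 2.2. Cluster-tilting subcategories

Let $\mathcal D$ be a Hom-finite Krull–Schmidt triangulated category with a Serre functor. A subcategory $\mathcal U$ is *rigid* if $\operatorname{Hom}(\mathcal U,\Sigma\mathcal U)=0$. It is *cluster-tilting* if it is functorially finite and
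$$\mathcal U=\{X\mid\operatorname{Hom}(\mathcal U,\Sigma X)=0\}=\{X\mid\operatorname{Hom}(X,\Sigma\mathcal U)=0\}.$$
In this case, it generates $\mathcal D$ and is stable under $\mathbb S_2^{\pm1}$. Moreover, by [IY, section 3], for each indecomposable $Y\in\mathcal U$, there are triangles
$$Y\to U_1\to Y^*\to\Sigma Y,\qquad Y^*\to U_0\to\mathbb S_2^{-1}Y\to\Sigma Y^*,\tag{2}$$
where $Y\to U_1$ is minimal left almost split and $U_0\to\mathbb S_2^{-1}Y$ is minimal right almost split in $\mathcal U$.

We call $\mathcal U$ *periodic* if $\Sigma^2\mathcal U=\mathcal U$ or, equivalently, if $\mathbb S\mathcal U=\mathcal U$. Then we have $\operatorname{Hom}(\mathcal U,\Sigma^n\mathcal U)=0$ for all odd $n$.

**Theorem 2.2.1** (Iyama [Iy], Iyama–Oppermann [IO2, section 3]). *Let $B$ be an algebra of global dimension at most 2 and let $\mathcal U_B=\operatorname{add}\{\mathbb S_2^iB\mid i\in\mathbb Z\}\subset\mathcal D^b(B)$. Then $B$ is 2-representation-finite if and only if $\mathbb S\mathcal U_B=\mathcal U_B$. In this case, the subcategory $\mathcal U_B$ is cluster-tilting.*

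### 2.3. Rigid objects in 2-Calabi–Yau categories

Let $\mathcal C$ be a Hom-finite Krull–Schmidt 2-Calabi–Yau triangulated category with a cluster-tilting object. Each rigid object is then a summand of a cluster-tilting object [ZZ]. The pairwise non-isomorphic indecomposable summands of a rigid object have linearly independent indices with respect to any cluster-tilting object [DK].

The following lemma is an equivariant form of Bongartz completion, cf. [J1].

**Lemma 2.3.1.** *Let $F$ and $T$ be rigid objects such that $\Sigma^2F\cong F$ and $\Sigma^2T\cong T$. There is an object $X\cong\Sigma^2X$ such that $F\oplus X$ is rigid and $|F\oplus X|\ge|T|$.*

*Proof.* We form a triangle
$$T\to X\to F_0\to\Sigma T$$
over a minimal right $\operatorname{add}F$-approximation of $\Sigma T$. By the uniqueness of minimal approximations, we have $\Sigma^2X\cong X$. By the approximation property, we have $\operatorname{Hom}(F,\Sigma X)=0$, and hence $\operatorname{Hom}(X,\Sigma F)=0$.

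Therefore, each morphism $X\to\Sigma X$ factors through a morphism $X\to\Sigma T$. The latter vanishes on $T$ and so factors through $F_0$. Since $\operatorname{Hom}(F_0,\Sigma X)=0$, the object $F\oplus X$ is rigid.

Let us complete it to a cluster-tilting object. The above triangle is a direct sum of triangles associated with the indecomposable summands of $T$. Thus, the indices of the summands of $\Sigma T$ lie in the span of the classes of the summands of $F\oplus X$. This yields the inequality. ∎

### 2.4. Graded matrix factorizations

Let $w\in\mathbb C[z_1,\dots,z_d]$ define an isolated singularity. Suppose that $w$ is homogeneous for a positive grading by an abelian group $L$ of rank one. We write $\operatorname{MF}^L(w)$ for the stable category of $L$-graded maximal Cohen–Macaulay modules over $\mathbb C[z_1,\dots,z_d]/(w)$. The functor $\Sigma^2$ is the degree shift $(\deg w)$. By Auslander–Reiten duality, we have
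$$\mathbb S=\Sigma^{d-2}\Big(\deg w-\sum_i\deg z_i\Big).$$

We will only use $d=2$ and $d=4$, where $\mathbb S_2$ is a degree shift $(-\omega)$. The *completion* of $\operatorname{MF}^L(w)$ is the stable category of $L/\mathbb Z\omega$-graded maximal Cohen–Macaulay modules over $\mathbb C[[z_1,\dots,z_d]]/(w)$. It is Hom-finite, Krull–Schmidt and 2-Calabi–Yau. The completion functor $\pi$ satisfies
$$\operatorname{Hom}(\pi X,\pi Y)=\bigoplus_{i\in\mathbb Z}\operatorname{Hom}(X,\mathbb S_2^{-i}Y).$$
In particular, it preserves indecomposability and separates the $\mathbb S_2$-orbits of indecomposables. Hence, if $\pi T$ is a cluster-tilting object, then $\operatorname{add}\{\mathbb S_2^iT\}$ is a cluster-tilting subcategory. Together with Theorem 2.2.1, the formula also gives the following fact.

**Remark 2.4.1.** If $\operatorname{MF}^L(w)$ is equivalent to $\mathcal D^b(B)$ for a 2-representation-finite algebra $B$, then its completion contains a rigid object $T\cong\Sigma^2T$ with $|T|=\operatorname{rk}K_0(B)$, namely $\pi B$.

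## 3. Height functions

### 3.1. Slices

Let $A$ be an algebra of finite global dimension. Let $\mathcal U\subset\mathcal D^b(A)$ be a periodic cluster-tilting subcategory with finitely many $\mathbb S_2$-orbits of indecomposables. A *height function* is a real-valued function $\lambda$ on the isomorphism classes of indecomposables of $\mathcal U$ such that

- we have $\lambda(X)\le\lambda(Y)$ whenever $\operatorname{Hom}(X,Y)\ne0$;
- we have $\lambda(\mathbb S_2^{-1}X)=\lambda(X)+1$.

Its *slice* $T_\lambda$ is the direct sum of the indecomposables whose height lies in $[0,1)$.

For example, if $B$ is 2-representation-finite, then $\operatorname{Hom}(B,\mathbb S_2^iB)$ vanishes for $i>0$. So we obtain a height function on $\mathcal U_B$ by assigning the height $i$ to the summands of $\mathbb S_2^{-i}B$.

**Proposition 3.1.1.** *Let $\lambda$ be a height function and $T=T_\lambda$.*

*a) We have $\operatorname{Hom}(T,\Sigma^nZ)=0$ for all $n>0$ and all indecomposables $Z\in\mathcal U$ of height at least 0.*

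*b) The object $T$ is tilting and $B=\operatorname{End}(T)$ is 2-representation-finite.*

*Proof.* Since $\operatorname{Hom}(X,\mathbb SX)\ne0$ and $\Sigma^2=\mathbb S_2^{-1}\mathbb S$, we have
$$\lambda(\Sigma^2X)\ge\lambda(X)+1\tag{3}$$
for each indecomposable $X\in\mathcal U$.

a) The claim is clear for odd $n$. For even $n>0$, the space in question is dual to $\operatorname{Hom}(\Sigma^{n-2}Z,\mathbb S_2T)$. This vanishes because the source has non-negative height and the summands of the target have negative height.

b) By a) and (3), we have $\operatorname{Hom}(T,\Sigma^nT)=0$ for all $n\ne0$. Let us show that $T$ generates. We replace $T$ with a complex of bimodules and form the cone $C$ of the morphism
$$\operatorname{RHom}(T,A)\otimes^L_BT\to A.$$
It is right bounded and satisfies $\operatorname{RHom}(T,C)=0$. It suffices to show that $C$ vanishes. Let us put $H^n(U)=\operatorname{Hom}(U,\Sigma^nC)$. By (3), it is enough to show that $H^*$ vanishes on all indecomposables of height less than 1. We proceed by descending induction on the height. So let $t<0$ and suppose that $H^*$ vanishes at all heights in $(t,t+1]$.

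Let $Y$ be an indecomposable of height $t$. We claim that in (2), all summands of $U_0$ and $U_1$ have their height in $[t,t+1]$. By minimality, the summands of $U_1$ have height at least $t$ and those of $U_0$ have height at most $t+1$. Suppose that the composition $U_1\to Y^*\to U_0$ vanishes on a non-zero summand $U$ of $U_1$. Since $\operatorname{Hom}(U,\Sigma^{-1}\mathbb S_2^{-1}Y)=0$, the morphism $U\to Y^*$ vanishes. Then the inclusion of $U$ factors through the radical morphism $Y\to U_1$, which is absurd. Dually, each summand of $U_0$ receives a non-zero morphism from $U_1$. The claim follows.

Let $V$ be the sum of the indecomposables of height $t$. If $H^*(V)\ne0$, we choose $n$ maximal such that $H^n(V)\ne0$. For each $Y$ as above, the spaces $H^{n+1}(U_0)$ and $H^{n+2}(\mathbb S_2^{-1}Y)$ vanish. Thus $H^{n+1}(Y^*)$ vanishes and $H^n(U_1)\to H^n(Y)$ is surjective. Only the summands of height $t$ contribute to $H^n(U_1)$. So the $\operatorname{End}(V)$-module $H^n(V)$ equals its radical, a contradiction. Hence $T$ is tilting.

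The algebra $B$ has finite global dimension. By a), the space
$$\operatorname{Ext}^n_B(DB,B)=\operatorname{Hom}(T,\Sigma^{n-2}\mathbb S_2^{-1}T)$$
vanishes for $n>2$, so that the global dimension is at most 2. Since $\mathcal U_B$ identifies with $\mathcal U$, we conclude by Theorem 2.2.1. ∎

### 3.2. Obstructions

For a complex of $A$-bimodules $M$, we write $HH_n(A,M)$ for the Hochschild homology with coefficients in $M$. It is invariant under derived Morita equivalence. We identify standard autoequivalences with the corresponding complexes of bimodules.

**Theorem 3.2.1.** *Let $A$ be derived equivalent to a 2-representation-finite algebra. Suppose that $\Sigma^{2p}\cong\mathbb S_2^{-p\kappa}$, where $p\ge1$ and $p\kappa$ are integers.*

*a) We have $HH_n(A,\Sigma^{2s}\mathbb S_2^{-t})=0$ for all $n<0$ and all integers $s,t$ such that $s\kappa+t\ge0$.*

*b) The functor $\mathbb S$ has the eigenvalue 1 on $K_0(A)$.*

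*c) There is an even permutation $\sigma$ of $\operatorname{rk}K_0(A)$ letters such that $\sigma^p=1$ and all cycle lengths of $\sigma$ are divisible by the denominator of $\kappa$. If $s\kappa$ is an integer, then the number of fixed points of $\sigma^s$ is the trace of $\mathbb S^{s\kappa}$ on $K_0(A)$.*

*Proof.* The category $\mathcal D^b(A)$ contains a periodic cluster-tilting subcategory $\mathcal U$ with a height function $\lambda_0$. We put
$$\lambda(X)=\frac1p\sum_{s=0}^{p-1}\big(\lambda_0(\Sigma^{2s}X)-s\kappa\big).$$
This is again a height function, and it satisfies $\lambda(\Sigma^2X)=\lambda(X)+\kappa$. In particular, we have $\kappa\ge1$ by (3). Let $T=T_\lambda$ and $B=\operatorname{End}(T)$.

a) The functor $\gamma=\Sigma^{2s}\mathbb S_2^{-t}$ raises the height by $s\kappa+t\ge0$. By Proposition 3.1.1, it corresponds to a complex of $B$-bimodules $\operatorname{RHom}(T,\gamma T)$ whose cohomology is concentrated in non-positive degrees. The Hochschild homology of such a complex vanishes in negative homological degrees.

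b) Let $\chi$ be the Euler form and $X\in\mathcal U$ a non-zero object. The class $x=\sum_{i=1}^{p\kappa}[\mathbb S^iX]$ is fixed by $\mathbb S$. Since $\mathcal U$ has no extensions of odd degree, we have
$$\chi(X,x)\ge\dim\operatorname{Hom}(X,\mathbb SX)>0.$$
So $x$ is non-zero.

c) Let $\sigma$ be the permutation induced by $\Sigma^2$ on the $\mathbb S_2$-orbits of indecomposables of $\mathcal U$, which we identify with the summands of $T$. Clearly $\sigma^p=1$, and the assertion on the cycle lengths follows by comparing heights. If $s\kappa$ is an integer, then $\Sigma^{2s}\mathbb S_2^{s\kappa}$ preserves the height. So it acts by $\sigma^s$ on the basis of $K_0(A)$ formed by the summands of $T$. This gives the number of fixed points.

It remains to show that $\sigma$ is even. The quiver of the algebra $\bigoplus_i\operatorname{Hom}(T,\mathbb S_2^{-i}T)$ is obtained from that of $B$ by adding one reverse arrow for each minimal relation, cf. [HI2, section 2]. Hence its skew-symmetric adjacency matrix is, up to sign, the matrix of the form
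$$\beta(x,y)=\chi(x,y)-\chi(y,x)$$
in the basis of the simple $B$-modules. Since $\sigma$ extends to an automorphism of this quiver, the permutation of this basis given by $\sigma$ preserves $\beta$.

The kernel of $\beta$ consists of the classes $x$ fixed by $\mathbb S$. The coordinates of $x$ are the numbers $\chi(X,x)$, where $X$ runs through the summands of $T$. They do not change if we apply $\Sigma^2$ or $\mathbb S_2$ to $X$. So the permutation acts trivially on the kernel and symplectically on the quotient. Thus, it has determinant 1. ∎

## 4. Two diagrams of type $A$

### 4.1. The Grassmannian cluster category

We fix $k,l\ge2$ and put $n=k+l$. Let $L=\mathbb Z^2/(k,-l)$. We grade $\mathbb C[x,y]$ by $\deg x=(1,0)$ and $\deg y=(0,1)$. We put
$$\omega=(1,1),\qquad\delta=(k,0),\qquad f_\pm=x^k\pm y^l,\qquad R_\pm=\mathbb C[x,y]/(f_\pm).$$
By [FU1], we have $\mathcal D(A_{k-1},A_{l-1})\simeq\operatorname{MF}^L(f_-)$. In this category, we have $\mathbb S_2=(-\omega)$ and $\Sigma^2=(\delta)$.

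We identify $L/\mathbb Z\omega$ with $\mathbb Z/n$ by sending $(1,0)$ to 1. The category $\mathcal G$ of $\mathbb Z/n$-graded maximal Cohen–Macaulay modules over the completion of $R_-$ is the category studied in [JKS]. We will use the following facts from there.

- The modules of rank one $M_I$ are indexed by the $k$-element subsets $I\subset\mathbb Z/n$, and the degree shift rotates $I$. The $n$ indecomposable projectives correspond to the intervals.
- Each maximal weakly separated collection of such subsets yields a cluster-tilting object. A rigid object $T$ is cluster-tilting if and only if $|T|=kl+1$.
- There is a map $\Psi$ from the objects of $\mathcal G$ to the coordinate ring of the affine cone $\widehat{\operatorname{Gr}}$ over $\operatorname{Gr}(k,n)$. It takes direct sums to products and $M_I$ to the Plücker coordinate associated with $I$.

The map $\Psi$ is the homogenization of Geiss–Leclerc–Schröer's character along an exact functor which induces isomorphisms in $\operatorname{Ext}^1$. So it satisfies their multiplication formula [GLS]:
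$$\dim\operatorname{Ext}^1(M,N)\cdot\Psi(M)\Psi(N)=\int_{\mathbb P\operatorname{Ext}^1(M,N)}\Psi(E)+\int_{\mathbb P\operatorname{Ext}^1(N,M)}\Psi(E).\tag{4}$$
Here $E$ is the middle term of the extension and the integrals are taken with respect to the Euler characteristic.

**Theorem 4.1.1** (Chen–Galloway–Hughes–Wei [CGHW, Theorem 1.2], extending [PTZ]). *If $p$ divides $n$ and $k\equiv0,\pm1\pmod p$, there is a maximal weakly separated collection invariant under the subgroup of order $p$ of $\mathbb Z/n$.*

The modules $M_I$ are completions of $L$-graded modules, which we will call *monomial*. Since $R_-[x^{-1}]$ is the group algebra of $L$, a monomial module $M$ is spanned by a subset $\operatorname{supp}M\subset L$. This subset meets each coset of $\mathbb Z\omega$ in a half-line. We put
$$\lambda(M)=\frac1n\Big(\#(\operatorname{supp}M\setminus\operatorname{supp}R_-)-\#(\operatorname{supp}R_-\setminus\operatorname{supp}M)\Big).$$
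A non-zero morphism between monomial modules is a scalar multiple of an inclusion. Thus, we have
$$\lambda(M)\le\lambda(M')\ \text{ if }\operatorname{Hom}(M,M')\ne0,\qquad\lambda(M(\omega))=\lambda(M)+1.\tag{5}$$

### 4.2. Symmetric rigid modules

The next proposition extends the converse of Theorem 4.1.1 from weakly separated collections to arbitrary rigid modules. The fixed loci appearing in its proof are studied in [Fr].

**Proposition 4.2.1.** *Let $p$ divide $n$. Suppose that $\mathcal G$ contains a rigid object $T$ such that $|T|\ge kl+1$ and $\operatorname{add}T$ is invariant under the subgroup of order $p$ of $\mathbb Z/n$. Then $k\equiv0,\pm1\pmod p$.*

*Proof.* Let $T'$ be any cluster-tilting object and $M\notin\operatorname{add}T'$. We choose a summand $N$ of $T'$ such that $\operatorname{Ext}^1(N,M)\ne0$. Let $E$ be the middle term of a non-split extension between $M$ and $N$, in either order. The long exact sequences and the 2-Calabi–Yau property show that
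$$\dim\operatorname{Ext}^1(T',E)<\dim\operatorname{Ext}^1(T',M).$$
By induction, formula (4) therefore expresses each $\Psi(M)$ as a Laurent polynomial in the images of the summands of $T'$. Moreover, a map satisfying (4) which agrees with $\Psi$ on $\operatorname{add}T'$ equals $\Psi$.

Let $\varrho$ be the signed cyclic shift of $\mathbb C^n$, which rotates the Plücker coordinates. We first take for $T'$ a sum of modules of rank one. We obtain that $\Psi$ intertwines the degree shift with $\varrho^*$.

Now we take $T'=T$, with indecomposable summands $T_1,\dots,T_{kl+1}$. Since $\widehat{\operatorname{Gr}}$ has dimension $kl+1$, the open subset where no $\Psi(T_i)$ vanishes is a torus with coordinates $\Psi(T_i)$. The map $\varrho^{n/p}$ permutes these coordinates, and its orbits have at most $p$ elements. So its fixed locus in $\widehat{\operatorname{Gr}}$ has dimension at least $(kl+1)/p$.

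On the other hand, $\varrho^{n/p}$ has $p$ eigenspaces in $\mathbb C^n$, each of dimension $n/p$. An invariant $k$-plane is the sum of its intersections with these eigenspaces. Let $k_1,\dots,k_p$ be their dimensions, and let $s$ be the remainder of $k$ modulo $p$. We have $\sum k_j^2\ge(k^2+s(p-s))/p$. Thus, the dimension of the fixed locus is at most
$$1+\max\sum_jk_j\Big(\frac np-k_j\Big)\le1+\frac{kl-s(p-s)}p.$$
We deduce that $s(p-s)\le p-1$, which means that $s\in\{0,1,p-1\}$. ∎

### 4.3. The classification

**Theorem 4.3.1.** *The pair $(A_{k-1},A_{l-1})$ is admissible if and only if $k\equiv0,\pm1$ modulo $p=n/\gcd(k,l)$.*

*Proof.* The image of $\delta$ generates the subgroup of order $p$ of $\mathbb Z/n$. Suppose that the congruence holds. By Theorem 4.1.1 and section 2.4, there is a periodic cluster-tilting subcategory of $\operatorname{MF}^L(f_-)$ whose indecomposables are monomial. By (5), it has a height function, and Proposition 3.1.1 applies.

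Conversely, suppose that the pair is admissible. Remark 2.4.1 yields an invariant rigid object of $\mathcal G$ with $(k-1)(l-1)$ non-projective summands. We add the $n$ projectives and apply Proposition 4.2.1. ∎

## 5. Two diagrams of type $D$

### 5.1. Passage to a curve

We keep the notations of section 4. Let $\tilde L=\mathbb Z^2/(2k,-2l)$ and
$$w=(u^2-x^{2k})-(v^2-y^{2l}),$$
where $x,y,u,v$ have the degrees $(1,0)$, $(0,1)$, $(k,0)$, $(0,l)$. After a change of variables, the polynomial $u^2-x^{2k}$ becomes $x^kz+z^2$. So by Futaki–Ueda [FU2], we have
$$\mathcal D(D_{k+1},D_{l+1})\simeq\mathcal D:=\operatorname{MF}^{\tilde L}(w).$$
The kernel of the projection $\tilde L\to L$ is generated by the element $\varepsilon=(k,-l)$, which has order 2. In $\mathcal D$, we have $\Sigma^2=((2k,0))$ and $\mathbb S_2=(-\tilde\omega)$, where $\tilde\omega=(1,1)+\varepsilon$. The images of these two degrees in $L$ are $2\delta$ and $\omega$.

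Let us choose a character of $\tilde L/\mathbb Z\tilde\omega$ which is non-trivial on $\varepsilon$. It acts on $\mathbb C[x,y,u,v]$ by an automorphism $\theta$. Up to scalars, $\theta$ exchanges $u-v$ with $u+v$ and $f_-$ with $f_+$.

The functor $\mathcal D\to\operatorname{MF}^L(w)$ which coarsens the grading has a two-sided adjoint. The two compositions are $Z\mapsto Z\oplus Z(\varepsilon)$ and $X\mapsto X\oplus\theta X$. Now we have
$$w=(u-v)(u+v)-f_+f_-,$$
and $u\pm v$ are homogeneous for the $L$-grading. So Knörrer periodicity [Kn] identifies $\operatorname{MF}^L(w)$ with the stable category $\operatorname{MF}^L(f_+f_-)$ of the ring
$$R=\mathbb C[x,y]/(f_+f_-).$$
Exchanging the factors $u-v$ and $u+v$ composes Knörrer's functor with $\Omega(\delta)$, where $\Omega$ is the syzygy functor. Thus $\theta$ becomes the autoequivalence
$$\Theta X=\Omega_R(\theta X)(\delta).$$
To sum up, we have biadjoint triangle functors
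$$\operatorname{Res}:\mathcal D\to\operatorname{MF}^L(f_+f_-),\qquad\operatorname{Ind}:\operatorname{MF}^L(f_+f_-)\to\mathcal D.$$
They commute with the degree shifts and satisfy
$$\operatorname{Res}\operatorname{Ind}X\cong X\oplus\Theta X,\qquad\operatorname{Ind}\operatorname{Res}Z\cong Z\oplus Z(\varepsilon),\qquad\operatorname{Ind}\Theta X\cong\operatorname{Ind}X,\qquad\Theta\operatorname{Res}Z\cong\operatorname{Res}Z.$$
The same holds for the completions, as do the results of the next subsection.

### 5.2. Modules on the two halves

In this subsection, all modules are graded and maximal Cohen–Macaulay. We view $R_\pm$-modules as $R$-modules. Since $f_+$ and $f_-$ are coprime, there are no non-zero morphisms between an $R_+$-module and an $R_-$-module. Since $f_+R\cong R_-(-\delta)$, we have $\Theta P\cong P$ for each free $R_-$-module $P$.

**Lemma 5.2.1.** *Let $M$ and $M'$ be $R_-$-modules and let $X$ be an $R$-module.*

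*a) We have $\operatorname{Ext}^1_R(M,M')=\operatorname{Ext}^1_{R_-}(M,M')$ and $\operatorname{Ext}^1_R(M,\Theta M')=0$.*

*b) Each morphism $M\to\Theta M'$ factors through a free $R_-$-module.*

*c) Suppose that $\operatorname{Ext}^1_R(X,P)=0$ for all free $R_-$-modules $P$. Then each non-projective indecomposable summand of $X$ is of the form $M''$ or $\Theta M''$ for an indecomposable $R_-$-module $M''$.*

*Proof.* Let us write $\Theta M'=\Omega N$ for an $R_+$-module $N$.

a) If $E$ is an extension of $M$ by $M'$, then $f_-E\subset M'$ is annihilated by both $f_-$ and $f_+$, and so vanishes. The second group equals $\underline{\operatorname{Hom}}(M,N)$, which is zero.

b) Let $\Omega N$ be the kernel of $G\to N$, where $G$ is free over $R$. The image of a morphism $M\to\Omega N$ is annihilated by $f_-$. So it lies in $f_+G$, which is a free $R_-$-module contained in $\Omega N$.

c) Let $X_-\subset X$ be the kernel of $f_-$. The quotient $Y=X/X_-\cong f_-X$ is a maximal Cohen–Macaulay $R_+$-module. Since $R_+$ is Gorenstein, there is an exact sequence
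$$0\to Y\to G/f_+G\to N'\to0,$$
where $G$ is free over $R$ and $N'$ is maximal Cohen–Macaulay over $R_+$. The kernel $\Omega N'$ of $G\to N'$ is an extension of $Y$ by $f_+G$. Since $\operatorname{Ext}^1_R(X,f_+G)=0$, the projection $X\to Y$ lifts to $\Omega N'$. We obtain an exact sequence
$$0\to X_-\to X\oplus f_+G\to\Omega N'\to0.$$
It splits because
$$\operatorname{Ext}^1_R(\Omega N',X_-)=\underline{\operatorname{Hom}}(N'(-2\delta),X_-)=0.$$
The claim follows by the Krull–Schmidt theorem. ∎

By adjunction, part a) yields
$$\operatorname{Hom}(\operatorname{Ind}M,\Sigma\operatorname{Ind}M')=\operatorname{Ext}^1_{R_-}(M,M').\tag{6}$$

**Proposition 5.2.2.** *Let $\mathcal M$ be the subcategory of $R_-$-modules generated by the monomial modules associated with a maximal weakly separated collection, the free ones included. Then $\mathcal U=\operatorname{add}(\operatorname{Ind}\mathcal M)$ is a cluster-tilting subcategory of $\mathcal D$ which admits a height function. Its image in the completion is generated by a cluster-tilting object.*

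*Proof.* The subcategory $\mathcal U$ is rigid by (6). It is stable under $\mathbb S_2^{\pm1}$ with finitely many orbits of indecomposables, and hence functorially finite.

Suppose that $\operatorname{Hom}(Z,\Sigma\mathcal U)=0$ and let $X=\operatorname{Res}Z$. We have $\operatorname{Ext}^1_R(X,\mathcal M)=0$ and $\Theta X\cong X$. By parts a) and c) of Lemma 5.2.1, each indecomposable summand of $X$ is of the form $M$ or $\Theta M$, where $\operatorname{Ext}^1_{R_-}(M,\mathcal M)=0$. Thus $M$ belongs to $\mathcal M$. So $\operatorname{Ind}X$ and its summand $Z$ belong to $\mathcal U$. The other orthogonality condition follows by Serre duality. The same argument applies in the completion.

Let $M,M'\in\mathcal M$ be monomial and suppose that $\operatorname{Hom}(\operatorname{Ind}M,\operatorname{Ind}M')\ne0$. Then the stable category contains a non-zero morphism $M\to M'$ or $M\to\Theta M'$. In the second case, part b) of the lemma provides non-zero morphisms $M\to P$ and $P\to\Theta M'$, where $P$ is free of rank one over $R_-$. By applying $\Theta^{-1}$, we get a non-zero morphism $P\to M'$.

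In both cases, we have $\lambda(M)\le\lambda(M')$ by (5). Thus, we obtain a well-defined height function by assigning the height $\lambda(M)$ to the indecomposable summands of $\operatorname{Ind}M$. ∎

### 5.3. The classification

**Theorem 5.3.1.** *The pair $(D_{k+1},D_{l+1})$ is admissible if and only if $k\equiv0,\pm1$ modulo $p=n/\gcd(2k,n)$.*

*Proof.* The image of $2\delta$ generates the subgroup of order $p$ of $\mathbb Z/n$. If the congruence holds, we apply Proposition 5.2.2 to an invariant collection provided by Theorem 4.1.1. Then $\mathcal U$ is periodic and we conclude by Proposition 3.1.1.

Conversely, suppose that the pair is admissible. We work in the completion of $\mathcal D$, which has a cluster-tilting object by Proposition 5.2.2. By Remark 2.4.1, it contains a rigid object $T\cong\Sigma^2T$ with $|T|=(k+1)(l+1)$.

Let $F$ be the sum of the objects $\operatorname{Ind}P$, where $P$ runs through the $n$ indecomposable projectives of $\mathcal G$. It is rigid by (6) and satisfies $\Sigma^2F\cong F$. Since $\operatorname{Res}\operatorname{Ind}P\cong P\oplus P$, we have $|F|\le2n$. By Lemma 2.3.1, there is a rigid object $F\oplus X$ with $\Sigma^2X\cong X$ which has at least
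$$(k+1)(l+1)-2n=(k-1)(l-1)$$
pairwise non-isomorphic indecomposable summands outside $\operatorname{add}F$.

Let $Z$ be such a summand. By part c) of Lemma 5.2.1, applied to $\operatorname{Res}Z$, it is a summand of $\operatorname{Ind}M$ for a non-projective indecomposable $M\in\mathcal G$. By part b), the object $M$ is not isomorphic to $\Theta M'$ for any $M'\in\mathcal G$. Since $\operatorname{Res}Z$ is a non-zero $\Theta$-invariant summand of $M\oplus\Theta M$, it follows that $Z\cong\operatorname{Ind}M$ and that $Z$ determines $M$.

By (6), the sum of these modules $M$ and of the $n$ projectives is a rigid object of $\mathcal G$. It has at least $kl+1$ summands and is invariant under the shift $(2\delta)$. We conclude by Proposition 4.2.1. ∎

## 6. The remaining pairs

### 6.1. Numerical conditions

Let $(\Delta,\Delta')$ be a pair of Dynkin diagrams with $r$ and $r'$ vertices. We write
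$$g=\gcd(h,h'),\qquad h=ga,\qquad h'=gb,\qquad\kappa=\frac{hh'}{h+h'}.$$
In $\mathcal D(\Delta,\Delta')$, we have
$$\Sigma^{2(a+b)}\cong\tau^{-bh}\otimes\tau^{-ah'}=\mathbb S_2^{-gab}.$$
So Theorem 3.2.1 applies with $p=a+b$ and this value of $\kappa$.

**Proposition 6.1.1.** *Suppose that $(\Delta,\Delta')$ is admissible.*

*a) There are exponents $m$ of $\Delta$ and $m'$ of $\Delta'$ such that $m/h=m'/h'$. In particular, $a$ divides an exponent of $\Delta$.*

*b) The denominator of $\kappa$ divides $rr'$.*

*c) If $\Delta$ is of type $D$ or $E$, there is no pair of positive integers $(i,j)$ such that*
$$i<h/2,\qquad\operatorname{tr}\Phi^i>0,\qquad\operatorname{tr}\Phi'^{\,j}<0,\qquad g\mid i+j,\qquad aj\le bi.$$

We call a pair $(i,j)$ as in c) an *obstruction*.

*Proof.* Parts a) and b) follow from parts b) and c) of Theorem 3.2.1, since $\mathbb S$ induces $\Phi\otimes\Phi'$ and the exponents are invariant under $m\mapsto h-m$.

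Let us prove c). The algebra $\mathbb CQ$ has a projective bimodule resolution of length one. Let $M$ be a complex of bimodules whose cohomology is concentrated in a single degree $d$. Then $HH_*(\mathbb CQ,M)$ is concentrated in the degrees $-d$ and $1-d$. Moreover, for any bounded $M$, the Euler characteristic of $HH_*(\mathbb CQ,M)$ is the trace of $M$ on the Grothendieck group. Indeed, both are additive and they agree on projective bimodules.

Suppose that $(i,j)$ is an obstruction. We may choose $Q$ bipartite. Since $i<h/2$, the complex $\tau^{-i}$ is then concentrated in degree 0. Its trace is $\operatorname{tr}\Phi^i>0$, so that
$$HH_0(\mathbb CQ,\tau^{-i})\ne0.$$
The complex $\tau^j$ over $\mathbb CQ'$ has its cohomology in degrees at least 1. So its Hochschild homology vanishes in positive degrees. As its trace is negative, there is an odd integer $\nu<0$ such that
$$HH_\nu(\mathbb CQ',\tau^j)\ne0.$$
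By the Künneth formula, the bimodule $\tau^{-i}\otimes\tau^j$ has non-zero Hochschild homology in degree $\nu$.

Since $g$ divides $i+j$, we can write
$$(i,-j)=s_1(h,0)+s_2(0,h')+t(1,1)$$
with integers $s_1,s_2,t$. For $s=s_1+s_2$, we obtain
$$\tau^{-i}\otimes\tau^j\cong\Sigma^{2s}\mathbb S_2^{-t},\qquad s\kappa+t=\kappa\Big(\frac ih-\frac j{h'}\Big)\ge0.$$
This contradicts part a) of Theorem 3.2.1. ∎

We will need the following traces, which are immediate from the exponents.

- In type $A$, we have $\operatorname{tr}\Phi^j=-1$ for $0<j<h$.
- In type $D_r$, the exponents are $1,3,\dots,h-1$ and $h/2=r-1$. The trace of $\Phi^i$ is negative for odd $i$ and equals 1 for even $i$ with $0<i<h/2$.
- In type $E_6$, the exponents are $1,4,5,7,8,11$. The trace is positive for $i=2,3$.
- In type $E_7$, the exponents are $1,5,7,9,11,13,17$. The trace is positive for $i=3,8$ and negative for $i=6$.
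- In type $E_8$, the exponents are the integers between 1 and 29 prime to 30. The trace is positive for $i=9,14$.

The conditions $i<h/2$ and $aj\le bi$ imply that $j<h'/2$. Thus, the condition on $\operatorname{tr}\Phi'^{\,j}$ is automatic if $\Delta'$ is of type $A$.

### 6.2. The main theorem

**Theorem 6.2.1.** *The pairs listed under a), b) and c) in the introduction are admissible. Each admissible pair is one of these or one of the five pairs (1).*

*Proof.* The pairs in b) and c) are admissible by Theorems 4.3.1 and 5.3.1. Equal even Coxeter numbers are covered by [HI1] and [HI2, section 5]. Equal odd Coxeter numbers only occur in type $A$ and fall under b). The path algebra of type $D_r$ is derived equivalent to the quotient of the linearly oriented path algebra of type $A_r$ by its longest path. This quotient is a truncation of the self-injective Jacobian algebra of the oriented $r$-cycle. Hence it is 2-representation-finite, cf. [HI2, sections 3 and 5].

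Conversely, let $(\Delta,\Delta')$ be admissible with $h\ne h'$. If both diagrams are of type $A$, or both of type $D$ (including $D_3=A_3$), we use Theorem 4.3.1 or 5.3.1. They cannot both be of type $E$, by part a) of Proposition 6.1.1. Two cases remain.

*First case: $\Delta$ is of type $E$ and $\Delta'$ is of type $A$ or $D$.* The following table lists the divisors $a$ of $h$ which divide an exponent. For each of them, it gives a pair $(i,j)$ with odd $j$ which is an obstruction for the indicated values of $b$. The last column lists the values $h'\ne h$ which are left over.

| $\Delta$ | $a$ | $(i,j)$ | obstruction for | remaining $h'$ |
|---|---|---|---|---|
| $E_8$ | 1 | $(9,21)$ | $b\ge3$ | 60 |
| $E_7$ | 1 | $(3,15)$ | $b\ge5$ | 36, 54, 72 |
| $E_7$ | 3 | $(3,3)$ | $b\ge3$ | 6, 12 |
| $E_7$ | 9 | $(3,1)$ | $b\ge3$ | 2, 4 |
| $E_6$ | 1 | $(3,9)$ | $b\ge3$ | 24 |
| $E_6$ | 2 | $(3,3)$ | $b\ge2$ | 6 |
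| $E_6$ | 4 | $(2,1)$ | $b\ge2$ | 3 |

We exclude the following pairs among the remaining ones.

- The pair $(E_8,A_{59})$ has the obstruction $(14,16)$. The pairs $(E_7,A_{35})$, $(E_7,A_{53})$ and $(E_7,A_{71})$ have the obstruction $(8,10)$.
- After exchanging the two diagrams, the pairs $(D_{19},E_7)$ and $(D_{37},E_7)$ have the obstructions $(12,6)$ and $(30,6)$, respectively.
- The pairs $(E_8,D_{31})$, $(E_6,D_{13})$ and $(E_6,D_4)$ violate part a) of Proposition 6.1.1.
- The pairs $(E_7,A_1)$, $(E_7,A_3)$, $(E_7,A_5)$, $(E_7,A_{11})$, $(E_7,D_7)$ and $(E_6,A_2)$ violate part b). Indeed, the denominators of $\kappa$ are $5,11,2,5,5,5$, whereas the products $rr'$ are $7,21,35,77,49,12$.

We are left with $(E_6,A_5)$, $(E_6,A_{23})$, $(E_7,D_4)$ and $(E_7,D_{28})$.

*Second case: $\Delta=D_r$ with $r\ge4$, and $\Delta'$ is of type $A$, different from $A_1$ and $A_3$.* If $g$ is odd, then $a$ is even and does not divide $h/2$, so that it divides no exponent. Thus $g=2e$ is even and $r-1=ea$.

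Suppose that $a=1$, so that $b\ge2$. Let $i$ be the largest even integer smaller than $r-1$ and let $j=g-i$. The inequality $j\le bi$ reads $2r-2\le(b+1)i$. It holds unless $r=5$ and $b=2$. This leaves the pair $(D_5,A_{15})$.

Now suppose that $a\ge2$. Let $j=2$ and let $i$ be the largest integer smaller than $ea$ which is congruent to $-2$ modulo $g$. It is even, and $(i,j)$ is an obstruction as soon as $2a\le bi$. Recall that $a$ and $b$ are coprime and that $h'=2eb\notin\{2,4\}$.

- If $e=1$, then $a,b\ge3$. We have $i=a-1$ for odd $a$ and $i=a-2$ for even $a$. The inequality holds unless $(a,b)=(4,3)$. This gives $(D_5,A_5)$, where $\kappa=24/7$ and $rr'=25$.
- If $e=2$, then $b\ge2$. We have $i=2a-4$ for odd $a$ and $i=2a-2$ for even $a$. The inequality holds unless $(a,b)=(3,2)$. This gives $(D_7,A_7)$, where $\kappa=24/5$ and $rr'=49$.
- If $e\ge3$, we have $i=e(a-1)-2$ for odd $a$ and $i=ea-2$ for even $a$. The inequality holds unless $e=a=3$ and $b=1$. This gives $(D_{10},A_5)$.

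The first two of these pairs violate part b) of Proposition 6.1.1. For the third, we have $p=4$ and $\kappa=9/2$. Let $\sigma$ be the permutation of 50 letters provided by part c) of Theorem 3.2.1. Its cycles have length 2 or 4, and the number of fixed points of $\sigma^2$ is
$$\operatorname{tr}\Phi^9\cdot\operatorname{tr}\Phi'^{\,9}=(-10)(-1)=10.$$
So $\sigma$ has five cycles of length 2 and ten cycles of length 4. Hence it is odd, which is a contradiction. ∎

**Remark 6.2.2.** By [HI2, section 3], the 3-preprojective algebra of a 2-representation-finite algebra is the Jacobian algebra of a self-injective quiver with potential admitting a cut. Theorem 5.3.1 therefore provides infinitely many such quivers with potential. For example, the pairs $(D_5,A_3)$, $(D_7,A_3)$, $(D_4,D_6)$ and $(D_{11},A_3)$ yield quivers with 15, 21, 24 and 33 vertices.
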